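\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Rng}{{\rm Rng}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\cone}{{\rm cone}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\Fn}{{\rm Fn}}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\hm}{\mathfrak{hm}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\mbR}{{\mathbb R}}

\begin{document}

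\title{2--localization and open colorings with large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We study coverings of the reals by few thin trees when the continuum is larger than $\aleph_2$. Two kinds of thinness are involved. One comes from the $n$--localization property of Newelski and Ros{\l}anowski \cite{NR}, the other from continuous Ramsey theory.

\begin{definition}
\begin{enumerate}
\item A tree $T\subseteq{}^{\omega>}\omega$ is {\em binary\/} if no node has more than two immediate successors. A forcing notion has the {\em 2--localization property\/} if every member of $\baire$ in its extensions is a branch of a binary tree from the ground model.
\item An {\em open coloring\/} of a separable metrizable space $X$ is a finite sequence $\bar U=\langle U_i:i<m\rangle$ of open subsets of $[X]^2$ with union $[X]^2$. It is {\em continuous\/} if the $U_i$ are pairwise disjoint. A set $H\subseteq X$ is {\em homogeneous\/} if $[H]^2\subseteq U_i$ for some $i$. The least number of homogeneous sets covering $X$ is denoted by $\hm(\bar U)$.
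\item $\hm$ is this number for the {\em parity coloring\/} of $\cantor$, which gives a pair the parity of its first place of disagreement.
\end{enumerate}
\end{definition}

Both notions arise in the study of the convexity number $\gamma(S)$ of a closed set $S\subseteq\mbR^d$, the least number of convex subsets covering $S$. Geschke, Kojman, Kubi\'s and Schipperus proved the following.

\begin{theorem}[\cite{GKKS}, see also \cite{GGK}]
\label{known}
\begin{enumerate}
\item $\hm$ is uncountable. If $\bar U$ is a continuous coloring of a Polish space in two colors and $\hm(\bar U)$ is uncountable, then $2^{\aleph_0}\leq\hm(\bar U)^+$.
\item Let $S\subseteq\mbR^2$ be closed and $\gamma(S)>\aleph_0$. Then either $S$ has a nonempty perfect subset no three points of which lie in a convex subset of $S$, or $\gamma(S)=\hm(\bar U)$ for a continuous coloring $\bar U$ of $\baire$ in two colors. Both alternatives occur.
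\end{enumerate}
\end{theorem}

So the plane carries two different uncountable convexity numbers only if they are $\kappa$ and $\kappa^+=2^{\aleph_0}$ for some $\kappa$. In the iterated Sacks model this happens with $\kappa=\aleph_1$ \cite{GKKS}. That model satisfies Geschke's {\em dual Open Coloring Axiom\/} \cite{Ge}, which says that $\hm(\bar U)<2^{\aleph_0}$ for all open colorings of Polish spaces. In it the plane is also a union of fewer than continuum many $C^1$ curves (Stepr\={a}ns \cite{St}, Ciesielski and Pawlikowski \cite{CP}).

These results rest on countable support iterations. The localization properties of such iterations were analyzed by Ros{\l}anowski \cite{Ro}, and later by Ros{\l}anowski and Stepr\={a}ns \cite{RS} and Zapletal \cite{Za}. The method cannot make the continuum larger than $\aleph_2$. Countable support products of Sacks forcing can, and they have the 2--localization property \cite{NR}. However, their mutually generic reals keep $\hm$ large. As far as we know, $2^{\aleph_0}=\aleph_2$ in all previous models of $\hm<2^{\aleph_0}$.

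The closest result with a large continuum is due to Abraham and Geschke \cite{AG}. They covered the plane by fewer than continuum many graphs and reflected graphs of {\em continuous\/} functions. The number $\hm$ corresponds instead to {\em Lipschitz\/} functions on $\cantor$, and it can be strictly larger than its continuous analogue (Geschke, Goldstern and Kojman \cite{GGK}). For the original axiom of Abraham, Rubin and Shelah \cite{ARS}, Gilton and Neeman \cite{GN} obtained a model with $2^{\aleph_0}=\aleph_3$.

We show that the dual axiom puts no bound on the continuum.

\begin{theorem}
\label{main}
Assume that $\kappa$ is a cardinal of uncountable cofinality, $2^{<\kappa}=\kappa$ and $\square_\kappa$ holds. Then there is a ccc forcing notion $\bbP$ which forces that
\begin{enumerate}
\item $2^{\aleph_0}=\kappa^+$,
\item $\baire$ is covered by the branch sets of $\kappa$ binary trees,
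\item $\hm(\bar U)\leq\kappa$ for every open coloring $\bar U$ of an analytic space.
\end{enumerate}
\end{theorem}

In ${\bf L}$ the assumptions hold for every cardinal of uncountable cofinality, regular or singular.

\begin{corollary}
\label{cor}
In the extension $\bV[G]$ given by Theorem \ref{main}:
\begin{enumerate}
\item The dual Open Coloring Axiom holds and $\hm=\kappa$.
\item The uncountable convexity numbers of closed planar sets are exactly $\kappa$ and $\kappa^+$.
\item For every $d\geq2$, the space $\mbR^d$ is a union of $\kappa$ curves, each of which is the graph of a $C^1$ function over one of the coordinate axes.
\item There is an intermediate model $\bW$ of $2^{\aleph_0}=\kappa$ such that $\bV[G]$ is an extension of $\bW$ by a ccc forcing with the 2--localization property, and all $x,y\in\cantor$ satisfy $x\in\bW[y]$ or $y\in\bW[x]$.
\end{enumerate}
\end{corollary}

Our forcing is a finite support (FS) iteration which adds homogeneous sets by finite approximations. The ideas of assigning colors in advance, and of proving the ccc by duplicating a point in the closure of an antichain, come from Abraham and Shelah \cite{AS} and from \cite{ARS}. There the colors are found by a diagonalization under CH. Gilton and Neeman \cite{GN} use highly symmetric names for such assignments, which are still constructed over models of CH. Here symmetry replaces the diagonalization. The iteration is invariant under the partial isomorphisms of a family of trees on $\kappa^+$. Up to these isomorphisms there are only $\kappa$ names for reals to consider, and each iterand treats a whole orbit. The color is found by comparing a name with its own copies.
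\medskip

\noindent{\bf Content of the paper:}\quad In Section 2 we construct the trees and introduce invariant forcing notions. Section 3 contains the main step: an orbit can be covered by countably many binary homogeneous sets while keeping both invariance and the ccc (Theorem \ref{step}). In Section 4 we iterate this step and prove Theorem \ref{main} and Corollary \ref{cor}.
\medskip

\noindent{\bf Notation:}\quad As in \cite{Ro}, larger conditions are stronger.
\begin{enumerate}
\item $\kappa$ is a fixed cardinal as in Theorem \ref{main} and $\lambda=\kappa^+$. Note that $\kappa^{\aleph_0}=\kappa$ and $\lambda^{\aleph_0}=\lambda$. The letters $\mu,\nu$ denote ordinals below $\kappa$.
\item $\Fn(\xi)$ is the set of finite partial functions from $\xi\times\lambda$ to $\omega$. For $p\in\Fn(\xi)$ we let $\supp(p)=\{\alpha:(\exists\eta)((\eta,\alpha)\in\Dom(p))\}$, and $p\rest\eta$ is the restriction of $p$ to $\eta\times\lambda$.
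\item $\Gamma$ is the canonical name for the generic filter. Open and closed sets from $\bV$ are reinterpreted in extensions. By absoluteness, an open coloring of $\baire$ remains an open coloring.
\end{enumerate}

\section{Tools}
We begin with the combinatorial structure which supplies the symmetries.

\begin{definition}
\label{tower}
\begin{enumerate}
\item A {\em tower\/} is a system $\langle F_\nu(\beta):\nu<\kappa,\ \beta<\lambda\rangle$ such that
\begin{enumerate}
\item[$(\boxplus)_1$] $F_\nu(\beta)$ is a closed subset of $\beta+1$, it contains $\beta$, and it has size at most $|\nu|+\aleph_0$,
\item[$(\boxplus)_2$] if $\alpha\in F_\nu(\beta)$, then $F_\nu(\alpha)=F_\nu(\beta)\cap(\alpha+1)$,
\item[$(\boxplus)_3$] $F_\mu(\beta)\subseteq F_\nu(\beta)$ for $\mu\leq\nu$, and $\bigcup_{\nu<\kappa}F_\nu(\beta)=\beta+1$.
\end{enumerate}
We write $\alpha\leq_\nu\beta$ for $\alpha\in F_\nu(\beta)$. This is a tree order on $\lambda$, in which $\alpha$ has {\em level\/} $\otp(F_\nu(\alpha)\cap\alpha)$.
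\item A {\em $\nu$--cell\/} is a finite, possibly empty, union of sets $F_\nu(\beta)$. A {\em $\nu$--map\/} is a bijection $\pi$ between two $\nu$--cells such that $\pi[F_\mu(\alpha)]=F_\mu(\pi(\alpha))$ for all $\mu\leq\nu$ and $\alpha\in\Dom(\pi)$.
\item The tower is {\em rich\/} if for every $\nu$--map $\pi$, every $\nu$--cell $A\supseteq\Dom(\pi)$ and every $\varepsilon<\lambda$, some $\nu$--map with domain $A$ extends $\pi$ and sends $A\setminus\Dom(\pi)$ above $\varepsilon$.
\end{enumerate}
\end{definition}

A $\nu$--map need not be increasing on its whole domain. The following facts are immediate from the definitions.

\begin{observation}
\label{obs}
\begin{enumerate}
\item A $\nu$--cell meets $F_\nu(\beta)$ in a closed initial segment, which is empty or of the form $F_\nu(\alpha)$. So the intersection of two $\nu$--cells is a $\nu$--cell.
\item Inverses and compositions of $\nu$--maps are $\nu$--maps. For $\mu\leq\nu$, the restriction of a $\nu$--map to a $\mu$--cell inside its domain is a $\mu$--map. A one-to-one function on a $\nu$--cell $A$ is a $\nu$--map as soon as its restrictions to the sets $F_\nu(\alpha)$, $\alpha\in A$, are.
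\item On $F_\nu(\alpha)$ a $\nu$--map $\pi$ is the increasing bijection onto $F_\nu(\pi(\alpha))$. So on this set it is determined by $\pi(\alpha)$, it preserves levels, and it is continuous.
\end{enumerate}
\end{observation}

The limit steps in the next proof follow the construction of Todorcevic's function $\rho$ from a square sequence \cite{To}. The successor steps provide richness.

\begin{lemma}
\label{rich}
There is a rich tower.
\end{lemma}

\begin{proof}
Let $\langle C_\xi:\xi<\lambda\mbox{ limit}\rangle$ witness $\square_\kappa$, and let $C'_\xi$ be the set of limit points of $C_\xi$ below $\xi$. Thus $C_\xi$ is a club of $\xi$ of order type at most $\kappa$, and $C_\eta=C_\xi\cap\eta$ for $\eta\in C'_\xi$. By recursion on $\xi<\lambda$ we choose a strictly increasing continuous sequence of ordinals $\gamma_\xi<\lambda$ and the sets $F_\nu(\beta)$ for $\beta\leq\gamma_\xi$. We maintain $(\boxplus)_1$--$(\boxplus)_3$ and
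\begin{enumerate}
\item[$(\boxplus)_4$] if $\eta\in C'_\xi$ and $\otp(C_\eta)\leq\nu$, then $\gamma_\eta\leq_\nu\gamma_\xi$.
\end{enumerate}
Start with $\gamma_0=0$ and $F_\nu(0)=\{0\}$.

A {\em request\/} is a triple $(\nu,\beta,\pi)$, where $\pi$ is a $\nu$--map whose domain is a proper initial segment of $F_\nu(\beta)$. By \ref{obs}, a request is coded by at most four ordinals. Fix in advance a list of length $\lambda$ in which every finite sequence from $\lambda$ occurs $\lambda$ times.
\smallskip

\noindent{\sc Successor step.}\quad If the $\xi$th sequence codes a request in the part already constructed, let $(\nu,\beta,\pi)$ be this request. Otherwise take $(0,0,\emptyset)$. Enumerate $F_\nu(\beta)\setminus\Dom(\pi)$ increasingly as $\langle\beta_\zeta:\zeta\leq\theta\rangle$. Extend $\pi$ to $\sigma$ by $\sigma(\beta_\zeta)=\gamma_\xi+1+\zeta$, and put $\gamma_{\xi+1}=\sigma(\beta)$. For $\delta=\sigma(\beta_\zeta)$ define
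\[F_\mu(\delta)=\begin{cases}\sigma[F_\mu(\beta_\zeta)]&\mbox{if }\mu\leq\nu,\\ E_\mu\cup(\gamma_\xi,\delta]&\mbox{if }\mu>\nu.\end{cases}\]
Here $E_\mu=F_\mu(\gamma_\xi)$ if $\Rng(\pi)\subseteq F_\mu(\gamma_\xi)$, and $E_\mu=F_\mu(\max\Rng(\pi))$ otherwise.

The function $\sigma$ is an increasing bijection between closed sets and $\pi$ is a $\nu$--map. This gives $(\boxplus)_1+(\boxplus)_2$ for $\mu\leq\nu$, and for $\mu>\nu$ they are clear. The sets $E_\mu$ include $\Rng(\pi)$, increase with $\mu$, and eventually equal $F_\mu(\gamma_\xi)$. This gives $(\boxplus)_3$. By definition, $\sigma$ is now a $\nu$--map.
\smallskip

\noindent{\sc Limit step.}\quad Let $D_\nu=\{\eta\in C'_\xi:\otp(C_\eta)\leq\nu\}$. If $C'_\xi$ is bounded in $\xi$, we enlarge these sets as follows. In this case $\xi$ has cofinality $\omega$. Fix $\eta_0<\eta_1<\ldots$ cofinal in $\xi$ with $\eta_0=\max(C'_\xi\cup\{0\})$. Whenever $D_\nu=C'_\xi$, add to $D_\nu$ every $\eta_n$ such that $\gamma_{\eta_0}\leq_\nu\ldots\leq_\nu\gamma_{\eta_n}$. In both cases put
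\[F_\nu(\gamma_\xi)=\{\gamma_\xi\}\cup\bigcup_{\eta\in D_\nu}F_\nu(\gamma_\eta).\]
By coherence and the earlier instances of $(\boxplus)_4$, the set $\{\gamma_\eta:\eta\in D_\nu\}$ is a $\leq_\nu$--chain. The set $D_\nu$ has size at most $|\nu|+\aleph_0$, and it is empty, has a maximum, or is cofinal in $\xi$. Hence $(\boxplus)_1+(\boxplus)_2$ hold. The sets $D_\nu$ increase and their union is cofinal in $\xi$, so $(\boxplus)_3$ holds. Clause $(\boxplus)_4$ is immediate.
\smallskip

It suffices to check richness for $A=\Dom(\pi)\cup F_\nu(\beta)$ with $\beta\notin\Dom(\pi)$. The request $(\nu,\beta,\pi\rest F_\nu(\beta))$ was treated at some step $\xi+1$ with $\gamma_\xi$ above $\varepsilon$ and above $\Rng(\pi)$. If $\sigma$ is the map produced there, then $\pi\cup\sigma$ is as required.
\end{proof}

We fix a rich tower for the rest of the paper. Until the end of Section 3 we also fix $\nu<\kappa$. Cells and levels refer to this $\nu$.

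\begin{definition}
\label{inv}
\begin{enumerate}
\item If $p\in\Fn(\xi)$ and $\pi$ is a $\nu$--map with $\supp(p)\subseteq\Dom(\pi)$, then $\pi p=\{((\eta,\pi(\alpha)),v):((\eta,\alpha),v)\in p\}$. A {\em $\nu$--invariant forcing notion\/} is a set $\bbP\subseteq\Fn(\xi)$, ordered by inclusion, which contains $\emptyset$ and is closed under all these operations.
\item {\em Formulas\/} are built from the atoms ``$s\in\Gamma$'', $s\in\bbP$, by negations and arbitrary conjunctions.
\item A {\em real name\/} is a countable set $\tau\subseteq\bbP\times\omega\times\omega$ such that $\bbP$ forces $\{(k,v):(\exists s\in\Gamma)((s,k,v)\in\tau)\}$ to belong to $\baire$. We treat $\tau$ as a name for this function.
\item The {\em support\/} of a formula or a real name is the union of the supports of the conditions occurring in it. A $\nu$--map defined on the support acts by replacing each $s$ with $\pi s$.
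\end{enumerate}
\end{definition}

\begin{lemma}
\label{sym}
Let $\bbP$ be $\nu$--invariant. If a $\nu$--map $\pi$ is defined on the supports of $p\in\bbP$ and of a formula $\varphi$, then $p\forces\varphi$ if and only if $\pi p\forces\pi\varphi$.
\end{lemma}

\begin{proof}
By richness, $\pi$ and $\pi^{-1}$ can be extended over the support of any further condition. Hence $\nu$--maps preserve compatibility and incompatibility, and the extensions of $\pi p$ are exactly the conditions $\pi'r$ with $r\supseteq p$ and $\pi'\supseteq\pi$. Now use induction on $\varphi$, for all $p$ and $\pi$ at once. Recall that $p\forces s\in\Gamma$ means that every extension of $p$ is compatible with $s$, and $p\forces\neg\varphi$ means that no extension of $p$ forces $\varphi$. The case of conjunctions is trivial.
\end{proof}

In particular, $\nu$--maps send real names to real names. A Borel statement about finitely many real names is expressed by a formula, uniformly in the names, so Lemma \ref{sym} applies to such statements.

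\begin{definition}
\label{shift}
An ordinal $a<\lambda$ is {\em isolated\/} if its level is zero or a successor. Let $\cone(a)=\{\alpha:a\leq_\nu\alpha\}$. If $A$ is a cell and $a\in A$ is isolated, then a {\em shift of $A$ at $a$\/} is a $\nu$--map $\sigma$ with domain $A$ such that $\sigma$ is the identity on $A\setminus\cone(a)$ and $\sigma(a)\notin A$.
\end{definition}

The isolated members of $F_\nu(\beta)$ are dense in $F_\nu(\beta)$, because this set is closed. A shift $\sigma$ of $A$ at $a$ sends $A\cap\cone(a)$ into $\cone(\sigma(a))$, which is disjoint from $A$. Its restriction to a smaller cell containing $a$ is again a shift at $a$.

\begin{lemma}
\label{shifts}
Let $A$ be a cell and let $a\in A$ be isolated.
\begin{enumerate}
\item There are shifts $\sigma$ of $A$ at $a$ with $\sigma(a)$ arbitrarily large below $\lambda$.
\item Let $\pi:A\longrightarrow A'$ be a $\nu$--map, $\sigma$ a shift of $A$ at $a$, and $\sigma'$ a shift of $A'$ at $\pi(a)$. Then $\pi\cup\sigma'\pi\sigma^{-1}$ is a $\nu$--map.
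\item Let $\bbP$ be $\nu$--invariant and ccc, $p\in\bbP$ and $\supp(p)\subseteq A$. Then $p$ and $\sigma p$ are compatible for every shift $\sigma$ of $A$ at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Since $a$ is isolated, $A\setminus\cone(a)$ is a cell. Extend the identity on it by richness.

\noindent(2)\quad The two maps agree on $A\cap\sigma[A]=A\setminus\cone(a)$, and the second one sends $\sigma[A]\setminus A$ outside $A'$. Apply \ref{obs}(2).

\noindent(3)\quad Take shifts $\sigma_j$ ($j<\omega_1$) of $A$ at $a$ with distinct values at $a$. For some $j\neq j'$ the conditions $\sigma_jp$ and $\sigma_{j'}p$ are compatible. The points $\sigma_j(a),\sigma_{j'}(a)$ have the same level, so $\sigma_{j'}\sigma_j^{-1}$ is a shift of $\sigma_j[A]$ at $\sigma_j(a)$. By (2), a single $\nu$--map sends $p$ to $\sigma_jp$ and $\sigma p$ to $\sigma_{j'}p$.
\end{proof}

\section{Invariance and the ccc}
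In this section $\bbP\subseteq\Fn(\xi)$ is a $\nu$--invariant ccc forcing notion and $\bar U=\langle U_i:i<m\rangle\in\bV$ is an open coloring of $\baire$.

\begin{definition}
\label{col}
Let $p\in\bbP$, let $\tau$ be a real name whose support lies in a cell, and let $a$ be isolated. Choose a cell $A$ containing $a$ and both supports, and a shift $\sigma$ of $A$ at $a$. Then $\Col(p,\tau,a)$ is the set of all $i<m$ such that some common extension of $p$ and $\sigma p$ forces $\{\tau,\sigma\tau\}\in U_i$.
\end{definition}

This does not depend on $A$ and $\sigma$. Given two choices, restrict both shifts to the intersection of the cells, and apply \ref{shifts}(2) with $\pi$ the identity, followed by \ref{sym}. The same two lemmas give the first clause below. The other clauses follow from the definition.

\begin{observation}
\label{colobs}
\begin{enumerate}
\item $\Col(\pi p,\pi\tau,\pi(a))=\Col(p,\tau,a)$ for every $\nu$--map $\pi$ defined at $a$ and on both supports.
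\item If $p\subseteq r$, then $\Col(r,\tau,a)\subseteq\Col(p,\tau,a)$.
\item If $\Col(p,\tau,a)=\emptyset$ and $\sigma$ is as in \ref{col}, then every common extension of $p$ and $\sigma p$ forces $\tau=\sigma\tau$.
\end{enumerate}
\end{observation}

Fix $\beta<\lambda$ and a real name $\tau$ with support in $F_\nu(\beta)$. Let $J$ be the set of isolated members of $F_\nu(\beta)$. The next lemma finds the part $B$ of the branch on which $\tau$ really depends, together with a color for $\tau$.

\begin{lemma}
\label{decide}
Every condition in $\bbP$ has an extension $p$ for which there are an initial segment $B$ of $J$ and $i<m$ such that
\begin{enumerate}
\item[$(\otimes)_1$] if $B\neq J$, then $\Col(p,\tau,\min(J\setminus B))=\emptyset$,
\item[$(\otimes)_2$] for every condition $r\supseteq p$ and every $b\in B$ there is $a\in B$ with $a\geq b$ and $i\in\Col(r,\tau,a)$.
\end{enumerate}
\end{lemma}

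\begin{proof}
Let $B(r)$ be the longest initial segment of $J$ on which $\Col(r,\tau,\cdot)$ has nonempty values. It can only shrink when $r$ is extended. So the given condition has an extension $p_0$ such that $B(r)=B(p_0)$ for all $r\supseteq p_0$. Put $B=B(p_0)$. Every extension of $p_0$ satisfies $(\otimes)_1$.

Suppose that $(\otimes)_2$ fails for all $p\supseteq p_0$ and all $i<m$. Then we may successively choose conditions $p_{i+1}\supseteq p_i$ and points $b_i\in B$ so that $i\notin\Col(p_{i+1},\tau,a)$ whenever $b_i\leq a\in B$. For $a=\max_{i<m}b_i$ we get $\Col(p_m,\tau,a)=\emptyset$, contradicting $B(p_m)=B$.
\end{proof}

Fix $p,B,i$ as in Lemma \ref{decide}.

\begin{definition}
\label{iterand}
\begin{enumerate}
\item A set $Y\subseteq\baire$ is {\em good\/} if $[Y]^2\subseteq U_i$ and the tree of initial segments of members of $Y$ is binary.
\item An {\em instance\/} is a $\nu$--map whose domain is the least cell including $\supp(p)\cup\{\beta\}$.
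\item Let $G\subseteq\bbP$ be generic. An instance $\pi$ is {\em active\/} if $\pi p\in G$. Let $X$ be the set of all $\pi(\beta)$ for active $\pi$. For $\delta=\pi(\beta)\in X$ put $z_\delta=(\pi\tau)[G]$. By \ref{obs}(3) this depends only on $\delta$.
\item In $\bV[G]$, the forcing notion $\bbQ$ consists of the finite partial functions $q$ from $\lambda$ to $\omega$ such that $\{z_\delta:\delta\in X\cap\Dom(q),\ q(\delta)=n\}$ is good for each $n<\omega$. The order is inclusion.
\item $\bbP^+=\{r\in\Fn(\xi+1):r\rest\xi\in\bbP\mbox{ and }r\rest\xi\forces r(\xi,\cdot)\in\dot\bbQ\}$, ordered by inclusion.
\end{enumerate}
\end{definition}

Clearly $\bbP^+$ is isomorphic to a dense subset of $\bbP*\dot\bbQ$.

\begin{theorem}
\label{step}
$\bbP^+$ is $\nu$--invariant and ccc. It forces that $\{z_\delta:\delta\in X\}$ is a union of countably many good sets.
\end{theorem}

\begin{proof}
A set is good if and only if its subsets of size at most three are good. The generic function added by $\bbQ$ is total, since a new point can always receive an unused value. This proves the last assertion.

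For invariance, let $r\in\bbP^+$, let $\rho$ be a $\nu$--map defined on $\supp(r)$, and suppose $\rho r\notin\bbP^+$. Then there are instances $\pi_0,\pi_1,\pi_2$ and a condition $r'\in\bbP$ extending $(\rho r)\rest\xi$ with the following properties. The three values $(\rho r)(\xi,\pi_j(\beta))$ are defined and equal, and $r'$ forces that the $\pi_j$ are active and $\{\pi_j\tau:j<3\}$ is not good. Extend $\rho^{-1}$ to a $\nu$--map $\rho'$ defined on $\supp(r')$ and on the ranges of the $\pi_j$. By \ref{sym}, the condition $\rho'r'$ and the instances $\rho'\pi_j$ show that $r\notin\bbP^+$, a contradiction.

Two claims prepare the proof of the ccc.

\begin{claim}
\label{cl1}
If $\pi_0,\pi_1$ are instances and $\pi_0[B]=\pi_1[B]$, then every common extension of $\pi_0p$ and $\pi_1p$ forces $\pi_0\tau=\pi_1\tau$.
\end{claim}

\begin{proof}[Proof of the Claim]
By \ref{obs}(3) the two maps agree on the closure of $B$. If $B=J$, this closure is $F_\nu(\beta)$ and the names are equal. Otherwise let $a=\min(J\setminus B)$. Then the closure of $B$ is $F_\nu(a)\cap a$.

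Let $r$ be any common extension of $\pi_0p$ and $\pi_1p$. It suffices to find an extension of $r$ which forces the equality. Take a cell $A$ including $\supp(r)$, $\Rng(\pi_0)$ and $\Rng(\pi_1)$, and a shift $\sigma$ of $A$ at $\pi_1(a)$. By \ref{shifts}(3) there is a condition $r'\supseteq r\cup\sigma r$. By $(\otimes)_1$ and \ref{colobs},
\[r'\forces\pi_1\tau=\sigma\pi_1\tau.\]
Define a function $\sigma'$ on $\Rng(\pi_0)$ by
\[\sigma'(\pi_0(\alpha))=\begin{cases}\sigma(\pi_1(\alpha))&\mbox{if }\alpha\in\cone(a),\\ \pi_0(\alpha)&\mbox{otherwise.}\end{cases}\]
On $F_\nu(a)\cap a$ we have $\sigma\pi_1=\pi_1=\pi_0$. So on each set $F_\nu(\pi_0(\alpha))$ the function $\sigma'$ is either the identity or a restriction of $\sigma\pi_1\pi_0^{-1}$. The values in the first case of the definition lie outside $A$, so $\sigma'$ is one-to-one. Hence it is a shift of $\Rng(\pi_0)$ at $\pi_0(a)$.

Each element of $\Dom(p)$ involves only one point of $\supp(p)$, so
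\[\sigma'\pi_0p\subseteq\pi_0p\cup\sigma\pi_1p\subseteq r'.\]
Also $\sigma'\pi_0\tau=\sigma\pi_1\tau$, because $\beta\in\cone(a)$. A second use of $(\otimes)_1$ and \ref{colobs} gives $r'\forces\pi_0\tau=\sigma\pi_1\tau$. Thus $r'\forces\pi_0\tau=\pi_1\tau$.
\end{proof}

\begin{claim}
\label{cl2}
Let $S\subseteq\lambda$ be countable and $R=\bigcup_{\alpha\in S}F_\nu(\alpha)$. Then only countably many sets of the form $\pi[B]$, where $\pi$ is an instance, are included in $R$.
\end{claim}

\begin{proof}[Proof of the Claim]
We may assume $B\neq\emptyset$. The levels of the members of $\pi[B]$ do not depend on $\pi$, so each $F_\nu(\alpha)$ includes at most one such set. If $B$ has a maximum or has uncountable cofinality, then $\pi[B]\subseteq R$ implies $\pi[B]\subseteq F_\nu(\alpha)$ for some $\alpha\in S$, and we are done.

Otherwise fix a sequence $\langle b_n:n<\omega\rangle$ cofinal in $B$. Let $R_0$ be the countable set of those members of $R$ which have the same level as some $b_n$. If $\pi[B]\subseteq R$, then $\sup\pi[B]$ lies in the closure of $R_0$, which is countable. This supremum determines $\pi[B]$, as the set of isolated members of $F_\nu(\sup\pi[B])$.
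\end{proof}

Suppose now that $G\subseteq\bbP$ is generic and $\langle q_j:j<\omega_1\rangle\in\bV[G]$ is an antichain in $\bbQ$. Put $Y_j=\{z_\delta:\delta\in X\cap\Dom(q_j)\}$, and for $y\in Y_j$ let
\[L_j(y)=\{q_j(\delta):\delta\in X\cap\Dom(q_j),\ z_\delta=y\}.\]
Passing to an uncountable subfamily, we may assume that for some $k,h<\omega$:
\begin{itemize}
\item the union of any two $q_j$ is a function,
\item the sets $Y_j$ form a $\Delta$--system with root $Y$, and $Y_j\setminus Y=\{y^\ell_j:\ell<k\}$ is listed without repetitions,
\item members of $Y_j$ have distinct restrictions to $h$,
\item if $\{y,y'\}\in[Y_j]^2\cap U_i$, $x\rest h=y\rest h$ and $x'\rest h=y'\rest h$, then $\{x,x'\}\in U_i$,
\item $y^\ell_j\rest h$, $L_j(y^\ell_j)$ and $L_j\rest Y$ do not depend on $j$.
\end{itemize}
If $j\neq j'$ and $\{y^\ell_j,y^\ell_{j'}\}\in U_i$ for all $\ell<k$, then $q_j\cup q_{j'}\in\bbQ$. Indeed, consider the reals to which this union gives a value $n$. All their pairs are in $U_i$. Up to height $h$ their tree is the same as for $q_j$, and at most two of them pass through any node of height $h$.

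So there are no such $j,j'$, and in particular $k>0$. Let $K\subseteq(\baire)^k$ be the closure of $\{\langle y^\ell_j:\ell<k\rangle:j<\omega_1\}$. Since $U_i$ is open,
\begin{enumerate}
\item[$(\circledast)$] there are no $\bar x,\bar y\in K$ with $\{x_\ell,y_\ell\}\in U_i$ for all $\ell<k$.
\end{enumerate}
Choose a name $\dot K$ for $K$ which is forced to be a closed subset of $(\baire)^k$ satisfying $(\circledast)$. In $\bV$, for each basic open set $O\subseteq(\baire)^k$ choose an antichain $I_O$ maximal among the conditions forcing $O\cap\dot K=\emptyset$. Each $I_O$ is countable. Let $S$ be the union of the supports of all members of all $I_O$, and let $R=\bigcup_{\alpha\in S}F_\nu(\alpha)$. This set is bounded in $\lambda$ and downward closed under $\leq_\nu$.

\begin{claim}
\label{cl3}
Suppose that a cell $A$ includes the supports of $r\in\bbP$ and of a $k$--tuple $\bar\tau$ of real names, and $r\forces\bar\tau\in\dot K$. If $\sigma$ is a shift of $A$ at $a$ and $a,\sigma(a)\notin R$, then $\sigma r\forces\sigma\bar\tau\in\dot K$.
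\end{claim}

\begin{proof}[Proof of the Claim]
Fix $O$ and $s\in I_O$. The least cell $A_s$ including $\supp(s)$ is a subset of $R$, so it misses $\cone(a)$ and $\cone(\sigma(a))$. Hence $\sigma\cup{\rm id}_{A_s}$ is a $\nu$--map. As $r$ forces $\neg(s\in\Gamma\wedge\bar\tau\in O)$, Lemma \ref{sym} shows that $\sigma r$ forces $\neg(s\in\Gamma\wedge\sigma\bar\tau\in O)$. Thus $\sigma r$ forces that $\sigma\bar\tau$ lies in no basic open set disjoint from $\dot K$.
\end{proof}

For all $j,\ell$ pick an active instance $\pi^\ell_j$ with $(\pi^\ell_j\tau)[G]=y^\ell_j$. These reals are pairwise distinct, so by \ref{cl1} the sets $\pi^\ell_j[B]$ are pairwise distinct. By \ref{cl2} there is $j$ such that no $\pi^\ell_j[B]$, $\ell<k$, is included in $R$. For this $j$ write
\[\pi_\ell=\pi^\ell_j,\qquad\tau_\ell=\pi_\ell\tau,\qquad\beta_\ell=\pi_\ell(\beta),\qquad B_\ell=\pi_\ell[B].\]
Take $r_0\in G$ which includes all $\pi_\ell p$ and forces $\langle\tau_\ell:\ell<k\rangle\in\dot K$. The rest of the argument takes place in $\bV$.

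If $\ell\neq\ell'$, then $B_\ell\not\subseteq F_\nu(\beta_{\ell'})$, since otherwise a comparison of levels gives $B_\ell=B_{\ell'}$. Therefore
\[B^*_\ell=B_\ell\setminus\Big(R\cup\bigcup_{\ell'\neq\ell}F_\nu(\beta_{\ell'})\Big)\]
is a nonempty final segment of $B_\ell$. Let $A_0$ be a cell including $\supp(r_0)$ and all $\Rng(\pi_\ell)$. By induction on $\ell<k$ we choose $a_\ell,\sigma_\ell,r_{\ell+1},A_{\ell+1}$ so that, with $\tau'_\ell=\sigma_\ell\tau_\ell$:
\begin{enumerate}
\item[$(\odot)_1$] $a_\ell\in B^*_\ell$, $\sigma_\ell$ is a shift of $A_\ell$ at $a_\ell$, and $\sigma_\ell(a_\ell)\notin R$,
\item[$(\odot)_2$] $r_{\ell+1}\supseteq r_\ell\cup\sigma_\ell r_\ell$ and $r_{\ell+1}\forces\{\tau_\ell,\tau'_\ell\}\in U_i$,
\item[$(\odot)_3$] $A_{\ell+1}$ is a cell including $A_\ell\cup\sigma_\ell[A_\ell]\cup\supp(r_{\ell+1})$.
\end{enumerate}
To do this, extend $\pi_\ell^{-1}$ to $A_\ell$. The image of $r_\ell$ extends $p$, so $(\otimes)_2$ and \ref{colobs}(1) give $a_\ell\in B^*_\ell$ with $i\in\Col(r_\ell,\tau_\ell,a_\ell)$. Take $\sigma_\ell$ from \ref{shifts}(1), and $r_{\ell+1}$ from the definition of $\Col$.

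We show by induction on $\ell\leq k$ that
\[r_\ell\forces\langle\tau'_0,\ldots,\tau'_{\ell-1},\tau_\ell,\ldots,\tau_{k-1}\rangle\in\dot K.\]
By \ref{cl3} and $(\odot)_2$, it is enough to check that $\sigma_\ell$ fixes the entries of this tuple at all places $\ell'\neq\ell$. It fixes pointwise each $F_\nu(\alpha)\subseteq A_\ell$ which does not contain $a_\ell$. For $\ell'>\ell$, the name $\tau_{\ell'}$ is supported in $F_\nu(\beta_{\ell'})$, and $a_\ell\notin F_\nu(\beta_{\ell'})$. For $\ell'<\ell$, the name $\tau'_{\ell'}$ is supported in $F_\nu(\sigma_{\ell'}(\beta_{\ell'}))$. This set meets $A_{\ell'}$ inside $F_\nu(\beta_{\ell'})$, and $a_\ell\in A_0\subseteq A_{\ell'}$. So it does not contain $a_\ell$ either.

Thus $r_k$ forces that $\langle\tau_\ell:\ell<k\rangle$ and $\langle\tau'_\ell:\ell<k\rangle$ both belong to $\dot K$, and that $\{\tau_\ell,\tau'_\ell\}\in U_i$ for all $\ell<k$. This contradicts $(\circledast)$. Hence $\dot\bbQ$ is forced to be ccc, and $\bbP^+$ is ccc.
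\end{proof}

\section{Invariance and FS iterations}
We now let $\nu$ vary. By \ref{obs}(2), a $\mu$--invariant forcing notion is $\nu$--invariant for every $\nu\geq\mu$. First we treat the colorings from the ground model.

\begin{theorem}
\label{iter}
There is a ccc forcing notion $\bbP$ which forces that $2^{\aleph_0}=\lambda$ and that, for every open coloring $\bar U\in\bV$ of $\baire$, the space $\baire$ is a union of $\kappa$ homogeneous sets whose trees of initial segments are binary.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the ordinal product $\kappa\cdot\kappa$. It has uncountable cofinality. The interval $[\kappa\cdot\nu,\kappa\cdot(\nu+1))$ will be called {\em round $\nu$}.

A {\em $\nu$--task\/} is a tuple $(\bar U,\beta,\tau,p)$ such that $\bar U$ is an open coloring of $\baire$, $\beta<\lambda$, $p\in\Fn(\Lambda)$, and $\tau$ is a countable subset of $\Fn(\Lambda)\times\omega\times\omega$ with support in $F_\nu(\beta)$. Two $\nu$--tasks are {\em equivalent\/} if they have the same coloring and some $\nu$--map sends the remaining entries of one to those of the other.

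There are at most $\kappa$ equivalence classes. Indeed, the least $\nu$--cell $A$ including $\supp(p)\cup\{\beta\}$ has size at most $|\nu|+\aleph_0$. So the structure $(A,\leq_\mu)_{\mu\leq\nu}$ has one of at most $2^{|\nu|+\aleph_0}\leq\kappa$ isomorphism types, and isomorphisms of such structures are $\nu$--maps. For a fixed $A$ there are at most $\kappa^{\aleph_0}=\kappa$ tasks. We may therefore assign a $\nu$--task $t_\xi$ to every $\xi$ in round $\nu$ so that each class is represented unboundedly often in that round.

Define $\bbP_\xi\subseteq\Fn(\xi)$ for $\xi\leq\Lambda$ as follows. Let $\bbP_0=\{\emptyset\}$ and $\bbP_1=\Fn(1)$, and take unions at limit stages. Suppose that $\xi>0$ is in round $\nu$ and $t_\xi=(\bar U,\beta,\tau,p)$. If $p\in\bbP_\xi$ and $\tau$ is a real name for $\bbP_\xi$, choose $p_\xi\supseteq p$, $B$ and $i$ by Lemma \ref{decide}. Let $\bbP_{\xi+1}=\bbP^+_\xi$ be the resulting forcing notion of \ref{iterand}. Otherwise let $\bbP_{\xi+1}=\bbP_\xi$.

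Up to dense embeddings this is an FS iteration. By induction, using Theorem \ref{step}, each $\bbP_\xi$ is ccc, and it is $\nu$--invariant whenever $\xi\leq\kappa\cdot(\nu+1)$. So the recursion can be carried out. Put $\bbP=\bbP_\Lambda$. It has size $\lambda=\lambda^{\aleph_0}$ and its first step adds $\lambda$ Cohen reals, so it forces $2^{\aleph_0}=\lambda$.

Fix $\bar U$. The steps devoted to $\bar U$ produce at most $\kappa$ good sets altogether, and we show that these cover $\baire$. By the ccc, every member of $\baire$ in the extension has a real name $\tau$. The support of $\tau$ is countable, so it lies below some $\beta<\lambda$. Since $\kappa$ has uncountable cofinality, there is $\nu>0$ such that the support of $\tau$ lies in $F_\nu(\beta)$ and $\tau$ is a real name for $\bbP_{\kappa\cdot\nu}$.

Let $p\in\bbP_{\kappa\cdot(\nu+1)}$ be arbitrary. Choose $\xi$ in round $\nu$ such that $p\in\bbP_\xi$ and some $\nu$--map $\pi$ sends $t_\xi$ to $(\bar U,\beta,\tau,p)$. By invariance, the first case of the definition applies at $\xi$. Extending and restricting $\pi$, we may assume that it is an instance for this step. Then $\pi p_\xi\in\bbP_\xi$ extends $p$ and forces that $\pi$ is active. So it forces that $\tau$ belongs to one of the good sets added at step $\xi$. Conditions forcing $\tau$ to be covered are therefore dense in $\bbP_{\kappa\cdot(\nu+1)}$, which is a complete suborder of $\bbP$.
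\end{proof}

Colorings which appear only in the extension are handled by a universal coloring.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bbP$ be as in Theorem \ref{iter} and let $G\subseteq\bbP$ be generic. Clauses (1) and (2) hold in $\bV[G]$. The branch set of a binary tree is compact, so every analytic space is a union of at most $\kappa$ compact sets. Hence it suffices to prove (3) for nonempty compact subsets of the Hilbert cube $\mathbb H$.

Fix $m$ and a countable base $\langle O_n:n<\omega\rangle\in\bV$ of $[\mathbb H]^2$. For $e\subseteq m\times\omega$ let $U^e_i=\bigcup\{O_n:(i,n)\in e\}$. Let $Z$ be the set of triples $(K,e,x)$ such that $K\subseteq\mathbb H$ is compact, $x\in K$ and $[K]^2\subseteq\bigcup_{i<m}U^e_i$. We use the Vietoris topology in the first coordinate and the Cantor topology in the second. For each $n$, the pairs $(K,e)$ for which some two points of $K$ at distance at least $2^{-n}$ form an uncovered pair make up a closed set. So $Z$ is a $G_\delta$ subset of a compact metrizable space, and it is Polish.

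Put two distinct triples $(K,e,x),(K',e',x')$ into $U^*_i$ if
\[(K,e)\neq(K',e')\qquad\mbox{or}\qquad\{x,x'\}\in U^e_i\cap U^{e'}_i.\]
This is an open coloring of $Z$ coded in $\bV$. In $\bV$, take a continuous bijection from a closed set $C\subseteq\baire$ onto $Z$. By Shoenfield absoluteness it remains a bijection in $\bV[G]$. Pull the coloring back to $C$, and add to color $0$ all pairs not included in $C$. The result is an open coloring of $\baire$ from $\bV$. So in $\bV[G]$ the space $Z$ is a union of $\kappa$ homogeneous sets.

Every open coloring of a compact $K\subseteq\mathbb H$ in $m$ colors is the restriction of some $\langle U^e_i:i<m\rangle$. The sections of our homogeneous sets at $(K,e)$ are homogeneous for it, and they cover $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1), (2)\quad Combine Theorems \ref{main} and \ref{known}.
\smallskip

\noindent(3)\quad The direction of a pair of distinct points of $\mbR^d$ depends continuously on the pair and lies in a compact projective space. For $k<\omega$, cover that space by finitely many open sets of diameter at most $2^{-k}$. Apply \ref{main}(3) to the induced coloring of $\mbR^d$ and take closures. We obtain closed sets $H^k_\alpha$ ($\alpha<\kappa$) covering $\mbR^d$, in each of which any two chords have directions at distance at most $2^{-k}$.

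By the ccc, every countable subset of $\kappa$ is included in the range of one of the $\kappa$ many functions $g\in{}^\omega\kappa\cap\bV$. So $\mbR^d$ is the union of the Borel sets
\[X_g=\bigcap_{k<\omega}\bigcup_{n<\omega}H^k_{g(n)}.\]
Define a Borel function $f:X_g\longrightarrow\baire$ by $f(x)(k)=\min\{n:x\in H^k_{g(n)}\}$. Its graph is a union of at most $\kappa$ compact sets. Hence $X_g$ is a union of at most $\kappa$ compact sets $C$ on which $f$ is continuous. Single points lie on lines, so we may assume that $C$ is perfect.

For every $k$, each point of $C$ has a neighborhood in $C$ which lies in a single $H^k_\alpha$. It follows that the direction of chords extends continuously to all of $C\times C$. So $C$ is a finite union of compact pieces $C'$ such that some fixed coordinate of this direction does not vanish on $C'\times C'$. Over the corresponding axis, $C'$ is the graph of a function on a compact set $D\subseteq\mbR$ whose difference quotient extends continuously to $D\times D$. By Whitney's extension theorem \cite{Wh}, every such function extends to a $C^1$ function on $\mbR$.
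\smallskip

\noindent(4)\quad Apply Theorem \ref{iter} to the parity coloring of $\baire$, and let $\dot T_\alpha$ ($\alpha<\kappa$) name the resulting binary trees. The coloring is continuous, so their branch sets are homogeneous. For a large regular $\chi$ take $M\prec H(\chi)$ of size $\kappa$ which is closed under countable sequences, includes $\kappa$, and contains $\bbP$ and these names.

By the ccc, $\bbP\cap M$ is a complete suborder of $\bbP$, and the quotient is ccc in $\bW=\bV[G\cap M]$. The forcing $\bbP\cap M$ has size $\kappa$ and adds $\kappa$ Cohen reals, so $2^{\aleph_0}=\kappa$ in $\bW$. All the trees $\dot T_\alpha[G]$ belong to $\bW$, so the quotient has the 2--localization property.

Given $x,y\in\cantor$, the sequence $\langle x(0),y(0),x(1),y(1),\ldots\rangle$ is a branch of one of these trees. If the tree splits only at even places, then together with $x$ it determines $y$. If it splits only at odd places, then together with $y$ it determines $x$.
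\end{proof}

Our construction needs $\kappa$ to have uncountable cofinality, both to count the tasks and to put the support of a name on a single branch. It is also specific to pairs. This leaves the following questions.

\begin{problem}
\begin{enumerate}
\item Can $\hm$ have countable cofinality? In particular, can a closed planar set have convexity number $\aleph_\omega$?
\item Let $n\geq2$. Is it consistent that $2^{\aleph_0}=\kappa^{+n}$ for some uncountable $\kappa$ and $\mbR^{n+1}$ is covered by $\kappa$ graphs of Lipschitz functions of $n$ of the coordinates? For continuous functions this was obtained in \cite{AG}.
\end{enumerate}
\end{problem}

\end{document}
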